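\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\defn}[1]{\textbf{\emph{#1}}}
\newcommand{\Asc}{\operatorname{Asc}}
\newcommand{\Desc}{\operatorname{Desc}}
\newcommand{\cw}[1]{<^{\mathrm{cw}}_{#1}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\scrL}{\mathscr{L}}
\newcommand{\scrP}{\mathscr{P}}

\begin{document}

\title{Framingtopes via extremal routes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fernandez de Soto Guerrero, Ceballos and von Bell proved that the interior faces of a framed triangulation, the cliques of routes covering the graph, and the pure intervals of the framing lattice form isomorphic posets. We give a short proof. It rests on one observation: among the routes of a maximal clique through a given point of the graph, an extremal one cannot be rotated upwards. This replaces the shellings, face enumeration, Dehn--Sommerville relations and semidistributivity used in the original argument. We also derive the tropical realization of the resulting complex, the framingtope, directly from the regularity of the triangulation.
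\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A framing of a directed acyclic graph orders the edges entering and leaving each vertex. Danilov, Karzanov and Koshevoy~\cite{DKK} showed that every framing determines a triangulation of the flow polytope. Von Bell and Ceballos~\cite{vBC} oriented the dual graph of this triangulation and obtained the \emph{framing lattice}. The Tamari lattice and the weak order arise in this way, and their Hasse diagrams are graphs of polytopes. For a general framing lattice, Fernandez de Soto Guerrero, Ceballos and von Bell~\cite{FCB} found a polytopal complex with the same role, the \emph{framingtope}. Their main theorem describes its faces in three ways.

\begin{theorem*}[Theorem~\ref{thm:main}]
For every framed graph $(G,F)$ there are isomorphisms between
\begin{enumerate}
\item the interior faces of the framed triangulation, under reverse inclusion;
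\item the cliques of routes that cover $G$, under reverse inclusion;
\item the pure intervals of the framing lattice, under inclusion.
\end{enumerate}
\end{theorem*}

The difficulty lies in~(3), which requires two facts about a set $A$ of ascents of a maximal clique $C$. The first is that $C\setminus A$ is an interior face. In~\cite[Section~4]{FCB} this is obtained by shelling the triangulation, computing its $h$-vector, applying a variant of the Dehn--Sommerville relations, and comparing cardinalities. The authors remark that they found no simple proof avoiding this count. The second fact is that the join of the upper covers of $C$ given by $A$ is the largest maximal clique containing $C\setminus A$. In~\cite[Section~5]{FCB} this is deduced from the first fact, the semidistributivity of the lattice, and McConville's theorem on crosscut-simplicial lattices~\cite{McCrosscut}. The argument also relies on the descriptions in~\cite{vBC} of the order, of meets, and of the maximal cliques containing a given clique.

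We derive both facts from one observation. Order the routes through a point of $G$ by how far counterclockwise they are turned there. Then \emph{a route that is maximal among the routes of $C$ through that point is not an ascent of $C$} (Lemma~\ref{lem:extremal}). At the midpoint of an edge, this is the first fact. At a crossing of two routes, it shows that a route removed by a rotation never comes back, and that the maximal cliques containing an interior face form an interval. The second fact follows in a few lines. The whole argument is in Section~\ref{sec:proof}. It uses only the two results needed to state the theorem, namely that the cliques form a triangulation and that the rotations define a lattice.

The geometric half of the result of~\cite{FCB} also has a short proof, which does not pass through mixed subdivisions.

\begin{theorem*}[Theorem~\ref{thm:tropical}]
For every admissible height function, the bounded cells of the associated arrangement of tropical hypersurfaces realize the framingtope.
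\end{theorem*}

Several ingredients have precedents. Lemma~\ref{lem:splice} and the interval property in Proposition~\ref{prop:interval} are due to von Bell and Ceballos, and Lemma~\ref{lem:noreturn} also follows from their description of the order~\cite{vBC}; we prove all three. Berggren and Chenevi\`ere~\cite[Section~4]{BC} use, for bricks, the fact that a crossing with a rotated route passes to one of its two splices. Choosing an extremal path through an edge, for a different order, is a standard tool for non-kissing complexes~\cite{McGrid,PPP}. Pure intervals come from the work of Ceballos and Pons on the $s$-weak order~\cite{CP}. For simple polytopes whose oriented graph is the Hasse diagram of a lattice, Hersh~\cite{Hersh} proved that a join of upper covers is the sink of the face they span. Our proof of the corresponding Theorem~\ref{thm:join} keeps from~\cite{FCB} the plan of counting the lower covers of the join, and it distinguishes joins by non-revisiting, as Gaetz and Hersh do in~\cite[Proposition~3.2]{GH}. Our contribution is Lemma~\ref{lem:extremal} and the derivation of the theorem from it.

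\section{Framing lattices}\label{sec:background}

We follow the conventions of~\cite{vBC,FCB}.

\subsection{Flow polytopes}

Let $G=(V,E)$ be a finite directed acyclic multigraph with at least one edge, a single source and a single sink. A \defn{route} is a directed path from the source to the sink. Every edge lies on a route. The \defn{flow polytope} $\calF_G\subseteq\mathbb R^E$ consists of the nonnegative vectors that send one unit of flow out of the source and conserve flow at each vertex other than the source and the sink. Its vertices are the indicator vectors $\chi_R$ of the routes, and its dimension is $|E|-|V|+1$.

\subsection{Framed triangulations}

A \defn{framing} $F$ consists of a linear order on the incoming edges and a linear order on the outgoing edges of each vertex. A \defn{site} is a vertex of $G$ or the midpoint of an edge. A site $z$ on a route $R$ cuts it into a prefix $Rz$ and a suffix $zR$. If $R$ and $Q$ both pass through $z$, the \defn{splice} $RzQ$ is the route with prefix $Rz$ and suffix $zQ$.

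To compare two prefixes, walk backwards from $z$ until they use different incoming edges of a vertex, and compare these edges in $F$. Suffixes are compared in the same way, walking forwards. These lexicographic orders are linear. For routes $R,Q$ through $z$ we write
\begin{align*}
R\cw{z}Q &\quad\text{if}\quad Rz<Qz\ \text{ and }\ zR>zQ,\\
R\unlhd_z Q &\quad\text{if}\quad Rz\le Qz\ \text{ and }\ zR\ge zQ.
\end{align*}
The second relation is a partial order on the routes through $z$. Clearly
\begin{equation}\label{eq:trans}
Q\cw{z}R\ \text{ and }\ R\unlhd_z P\quad\Longrightarrow\quad Q\cw{z}P.
\end{equation}

The routes $R$ and $Q$ are \defn{incoherent at $z$} if $R\cw{z}Q$ or $Q\cw{z}R$. Moving $z$ along a segment shared by $R$ and $Q$ affects neither comparison. In particular, routes that are incoherent at a midpoint are also incoherent at a vertex. Two routes are \defn{coherent} if they are incoherent at no site, and a \defn{clique} is a set of pairwise coherent routes. We identify a clique $S$ with the convex hull of $\{\chi_R:R\in S\}$.

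\begin{theorem}[Danilov, Karzanov and Koshevoy~\cite{DKK}]\label{thm:DKK}
The cliques of $(G,F)$ are the faces of a regular triangulation $\Delta_{G,F}$ of $\calF_G$.
\end{theorem}

This is the \defn{framed triangulation}. A face is \defn{interior} if it does not lie in the relative boundary of $\calF_G$. As in any triangulation of a polytope, all maximal cliques have the same size, and a face of codimension one lies in two maximal cliques if it is interior and in one otherwise.

\subsection{Framing lattices}

Let $C$ and $C'=(C\setminus\{R\})\cup\{R'\}$ be distinct maximal cliques. We say that $C'$ is obtained by \defn{flipping} $R$ in $C$. By maximality, $R$ and $R'$ are incoherent at some vertex $v$. If $R\cw{v}R'$, the flip is a \defn{rotation} and we write $C\prec C'$. We then call $R$ an \defn{ascent} of $C$ and $R'$ a \defn{descent} of $C'$. The sets of ascents and descents of $C$ are denoted by $\Asc(C)$ and $\Desc(C)$.

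\begin{theorem}[von Bell and Ceballos~\cite{vBC}]\label{thm:lattice}
The rotations are the cover relations of a lattice $\scrL_{G,F}$ on the set of maximal cliques.
\end{theorem}

This is the \defn{framing lattice}. Reversing every order in $F$ preserves the cliques, reverses the lattice, and exchanges ascents with descents. Every statement below therefore has a dual.

\begin{example}[Running example]\label{ex:oruga}
The oruga graph $\mathrm{oru}(3)$ is a chain of three pairs of parallel edges. Label the edges of each pair $0$ and $1$, with $0<1$ at both ends. Routes are binary words of length three, and the maximal cliques are the six maximal chains from $000$ to $111$ in the componentwise order. The lattice is a hexagon with least element $C=\{000,001,011,111\}$. The ascents of $C$ are $001$ and $011$, which rotate to $010$ and $101$ respectively.
\end{example}

\section{Framingtopes: the three descriptions}

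The following is \cite[Theorem~3.1]{FCB}. The terms in~(2) and~(3) are defined in the next two subsections.

\begin{theorem}\label{thm:main}
For every framed graph $(G,F)$ there are isomorphisms between
\begin{enumerate}
\item the interior faces of $\Delta_{G,F}$, under reverse inclusion;
\item the cliques that cover $G$, under reverse inclusion;
\item the pure intervals of $\scrL_{G,F}$, under inclusion.
\end{enumerate}
\end{theorem}

The common poset is the \defn{framingtope} $\scrP_{G,F}$.

\subsection{Interior faces and covering cliques}

A clique \defn{covers} $G$ if each edge of $G$ lies on one of its routes. The posets in~(1) and~(2) are in fact equal.

\begin{lemma}\label{lem:cover}
A clique is interior if and only if it covers $G$.
\end{lemma}

\begin{proof}
The polytope $\calF_G$ is cut out of an affine space by the nonnegativity of the coordinates, and no coordinate vanishes on all of $\calF_G$. Its relative interior therefore consists of the flows that are positive on every edge. If a clique covers $G$, its barycenter is such a flow. If it misses an edge, all its points vanish on that edge.
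\end{proof}

In particular, every maximal clique covers $G$.

\subsection{Pure intervals}

\begin{definition}
For $a\in\Asc(C)$, let $C+a$ be the maximal clique obtained by rotating $a$. For $A\subseteq\Asc(C)$, put
\[
C+A=\bigvee_{a\in A}(C+a),\qquad\text{with } C+\varnothing=C.
\]
The intervals $[C,C+A]$ are the \defn{pure intervals} of $\scrL_{G,F}$.
\end{definition}

For a clique $S$, let $I_S$ be the set of maximal cliques containing $S$. We will show that $S\mapsto I_S$ is an isomorphism from~(2) to~(3).

\section{Covering cliques and pure intervals}\label{sec:proof}

\subsection{Extremal routes}

\begin{lemma}[cf.~\cite{vBC}]\label{lem:splice}
If a rotation $C\prec C'$ replaces $R$ by $R'$, with $R\cw{v}R'$, then both splices $RvR'$ and $R'vR$ belong to $C$.
\end{lemma}

\begin{proof}
Let $P$ be one of the splices and let $Q\in C\cap C'$, so that $Q$ is coherent with $R$ and with $R'$. We claim that $Q$ is coherent with $P$.

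First suppose that $Q$ passes through $v$. View the routes through $v$ as pairs (prefix, suffix) in a product of two chains, so that coherence at $v$ means comparability. The pairs $R$ and $R'$ are incomparable, and the splices are their componentwise minimum and maximum. Being comparable with $R$ and $R'$, the pair $Q$ lies below both or above both. Hence it is comparable with $P$, and $P$ and $Q$ are coherent at $v$.

Now let $w$ be any common vertex of $P$ and $Q$. If $Q$ contains the segment of $P$ between $w$ and $v$, the comparisons at $w$ are those at $v$. If not, both comparisons are decided within the half of $P$, cut at $v$, that contains $w$. There $P$ agrees with $R$ or with $R'$. In either case $P$ and $Q$ are coherent at $w$, which proves the claim.

Thus $(C\cap C')\cup\{P\}$ is a clique. Since $P\neq R,R'$ and no third maximal clique contains $C\cap C'$, we have $P\in C\cap C'$.
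\end{proof}

\begin{lemma}[Extremal routes]\label{lem:extremal}
Let $C$ be a maximal clique and let $R\in C$ pass through a site $z$. Then $R\unlhd_z R^+$ for some $R^+\in C\setminus\Asc(C)$ through $z$.
\end{lemma}

\begin{proof}
Among the routes of $C$ through $z$, choose a $\unlhd_z$-maximal one $P$ with $R\unlhd_z P$. Suppose that $P$ is an ascent and rotates to $P'$, with $P\cw{v}P'$. If $z$ lies at or before $v$ on $P$, then $Q=PvP'$ satisfies $Qz=Pz$ and $zQ<zP$. If $z$ lies after $v$, then $Q=P'vP$ satisfies $Qz>Pz$ and $zQ=zP$. In both cases $Q\in C$ by Lemma~\ref{lem:splice}, contradicting the maximality of $P$. So we may take $R^+=P$.
\end{proof}

\begin{corollary}\label{cor:extremal}
Let $C$ be a maximal clique.
\begin{enumerate}
\item The clique $C\setminus\Asc(C)$ covers $G$.
\item If a route $Q$ satisfies $Q\cw{z}R$ for some $R\in C$, then it does so for some $R\in C\setminus\Asc(C)$.
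\end{enumerate}
\end{corollary}

\begin{proof}
For~(1), recall that $C$ covers $G$ and apply the lemma at the midpoint of each edge. For~(2), combine the lemma with~\eqref{eq:trans}.
\end{proof}

\begin{example}[Running example continued]
In Example~\ref{ex:oruga}, let $z$ be the midpoint of the last edge labeled $1$. The routes of $C$ through $z$ are $001\unlhd_z 011\unlhd_z 111$. The first two are ascents, and the last is not. The non-ascents $000$ and $111$ cover the graph.
\end{example}

\subsection{The interval of a covering clique}

\begin{lemma}\label{lem:noreturn}
If a rotation $C\prec C'$ removes the route $R$, then $R\notin D$ for every $D\ge C'$.
\end{lemma}

\begin{proof}
The clique $C'$ contains a route $Q$ with $R\cw{v}Q$ for some $v$. By Corollary~\ref{cor:extremal}(2), we may choose $Q$ not to be an ascent, so that it survives the next rotation. By induction, every $D\ge C'$ contains such a route. Hence $D$ does not contain $R$.
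\end{proof}

\begin{proposition}\label{prop:interval}
Let $S$ be a clique covering $G$. Then $I_S$ is an interval $[C_{\min}(S),C_{\max}(S)]$, and $S=\bigcap_{C\in I_S}C$. Moreover, for $C\in I_S$,
\begin{align*}
C=C_{\min}(S)&\iff C\setminus S\subseteq\Asc(C),\\
C=C_{\max}(S)&\iff C\setminus S\subseteq\Desc(C).
\end{align*}
\end{proposition}

\begin{proof}
Let $C\in I_S$ and $R\in C\setminus S$. The clique $C\setminus\{R\}$ contains $S$, so it is interior by Lemma~\ref{lem:cover}. Thus $R$ can be flipped, and the result lies in $I_S$. This shows that $S=\bigcap_{C\in I_S}C$. It also shows that every minimal element $C$ of $I_S$ satisfies $C\setminus S\subseteq\Asc(C)$.

Suppose that two distinct cliques $C,D\in I_S$ satisfy this last condition. Their union is not a clique, so after exchanging their names if necessary, $Q\cw{z}R$ for some $Q\in D$, $R\in C$ and site $z$. By Corollary~\ref{cor:extremal}(2), we may take $R\in C\setminus\Asc(C)\subseteq S\subseteq D$. Then $D$ contains two incoherent routes, which is absurd.

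So the finite poset $I_S$ has a least element, characterized as stated. Dually, it has a greatest element. Finally, by Lemma~\ref{lem:noreturn}, no chain of rotations from the least element to the greatest removes a route of $S$. Hence every maximal clique between them lies in $I_S$.
\end{proof}

\subsection{The join of upper covers}

The next statement contains the Join-$C_{\max}$ Theorem of~\cite{FCB}.

\begin{theorem}\label{thm:join}
Let $C$ be a maximal clique and let $A\subseteq\Asc(C)$. Then $S=C\setminus A$ covers $G$, and $I_S=[C,C+A]$.
\end{theorem}

\begin{proof}
The clique $S$ covers $G$ by Corollary~\ref{cor:extremal}(1), and $C=C_{\min}(S)$ by Proposition~\ref{prop:interval}. The interval $I_S$ contains $C$ and each $C+a$ with $a\in A$, so it contains $J=C+A$. It remains to show that $J=C_{\max}(S)$.

For $a\in A$, put $J_a=C+(A\setminus\{a\})\le J$. The previous paragraph, applied to $A\setminus\{a\}$, gives $a\in J_a$. But $a\notin J$ by Lemma~\ref{lem:noreturn}. So $J_a<J$, and we can choose $D_a$ with
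\[
J_a\le D_a\prec J.
\]
The clique $D_a$ lies above $C+b$ for every $b\in A\setminus\{a\}$. It does not lie above $C+a$, since otherwise $D_a\ge J$. The cliques $D_a$ are therefore distinct. They lie in $[C,J]\subseteq I_S$, so they arise by flipping $|A|$ distinct descents of $J$ outside $S$. As $|J\setminus S|=|A|$, every route of $J\setminus S$ is a descent of $J$. By Proposition~\ref{prop:interval}, $J=C_{\max}(S)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

The posets in~(1) and~(2) coincide by Lemma~\ref{lem:cover}. Let $S$ be a covering clique, and put $C=C_{\min}(S)$ and $A=C\setminus S$. Then $A\subseteq\Asc(C)$ by Proposition~\ref{prop:interval}, so $I_S=[C,C+A]$ is pure by Theorem~\ref{thm:join}. The same theorem shows that every pure interval is $I_S$ for a covering clique $S$. Since $S=\bigcap_{C\in I_S}C$, covering cliques satisfy
\[
S\subseteq S'\iff I_{S'}\subseteq I_S .
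\]
Thus $S\mapsto I_S$ is an isomorphism from~(2) to~(3).\qed

\begin{remark}
By duality, descents and meets give the same pure intervals as ascents and joins. The proof also shows that $(C,A)\mapsto C\setminus A$ is a bijection from the pairs with $A\subseteq\Asc(C)$ to the interior faces. The count from which the argument in~\cite{FCB} starts is therefore a consequence here:
\[
\sum_{S\text{ interior}}t^{\operatorname{codim}S}=\sum_{C\in\scrL_{G,F}}(1+t)^{|\Asc(C)|}.
\]
\end{remark}

\section{Tropical framingtopes}

We now prove the realization theorem of~\cite{FCB}. The argument is the usual duality for regular subdivisions~\cite{Joswig}, written out for flow polytopes. That duality was applied to the $s$-permutahedron in~\cite{GMPTY}.

\subsection{The arrangement}

A real function $h$ on the routes is \defn{admissible} if the upper faces of the polytope with vertices $(\chi_R,h(R))$ project to the faces of $\Delta_{G,F}$. Equivalently, the nonempty cliques are exactly the sets of routes minimizing $\lambda(\chi_R)-h(R)$, as $\lambda$ runs over the affine functions on $\calF_G$. Admissible functions exist by Theorem~\ref{thm:DKK}; fix one.

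Call the edges leaving the source \defn{source edges}, and let $s(R)$ be the source edge of a route $R$. Mark one outgoing edge at each vertex other than the source and the sink; in~\cite{FCB} the bottom one is chosen. Let $E'$ be the set of edges that are neither marked nor source edges, and let $\vec R$ be the restriction of $\chi_R$ to $E'$. Each source edge $s$ gives a tropical polynomial on $\mathbb R^{E'}$,
\[
T_s(x)=\min\bigl\{\langle\vec R,x\rangle-h(R): s(R)=s\bigr\}.
\]
Let $S(x)$ be the set of routes $R$ that attain the minimum in $T_{s(R)}(x)$. The tropical hypersurfaces of the $T_s$ divide $\mathbb R^{E'}$ into a polyhedral complex. Its cells are
\[
K_S=\{x: S\subseteq S(x)\},
\]
where $S$ runs over the values of $S(\cdot)$. The bounded cells form a polytopal complex, the \defn{tropical framingtope} $\scrP^h_{G,F}$.

\subsection{The bounded cells}

\begin{theorem}[{\cite[Theorem~3.2]{FCB}}]\label{thm:tropical}
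The map $S\mapsto K_S$ is an isomorphism from $\scrP_{G,F}$ to the poset of nonempty cells of $\scrP^h_{G,F}$. In particular, the edge graph of $\scrP^h_{G,F}$ is the Hasse diagram of $\scrL_{G,F}$.
\end{theorem}

\begin{proof}
Working from the source onwards, conservation expresses the flow on each marked edge linearly in the flows on $E'$ and on the source edges. The constant $1$ is the total flow on the source edges. Hence every affine function on $\calF_G$ has the form
\[
\lambda_{x,y}(\chi_R)=\langle\vec R,x\rangle+y_{s(R)} .
\]
The pair $(x,y)$ has $|E|-|V|+2=\dim\calF_G+1$ entries, so it is unique.

If the routes minimizing $\lambda_{x,y}(\chi_R)-h(R)$ use every source edge, they form the set $S(x)$. Conversely, $S(x)$ is the set of minimizers for $y_s=-T_s(x)$. By admissibility, the values of $S(\cdot)$ are exactly the cliques that use every source edge. These include all covering cliques. For two such values, $K_{S'}\subseteq K_S$ if and only if $S\subseteq S'$; for the forward direction, take $x$ with $S(x)=S'$.

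The cell $K_S$ is defined by the inequalities
\[
\langle\vec R-\vec Q,x\rangle\le h(R)-h(Q)\qquad\text{for $R\in S$ and all routes $Q$ with $s(Q)=s(R)$}.
\]
So it is unbounded if and only if some $u\neq0$ satisfies $\langle\vec R,u\rangle\le\langle\vec Q,u\rangle$ for all these pairs. The latter inequalities hold exactly when, for some $y$, the function $\lambda_{u,y}$ is nonnegative on $\calF_G$ and vanishes on $S$. Such a function is identically zero if and only if $u=0$, because $(u,y)$ is unique and $S$ uses every source edge. Thus $K_S$ is unbounded if and only if a nonzero nonnegative affine function on $\calF_G$ vanishes on $S$, that is, if and only if $S$ is not interior.

This proves the isomorphism. Under it, vertices correspond to maximal cliques and edges to interior faces of codimension one, which are the rotations.
\end{proof}

\end{document}
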